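# One Shuffle Suffices: Cyclic Methods with Nearly the Complexity of Randomized Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cyclic methods visit coordinate blocks, or the terms of a finite sum, in the same order in every pass. Their known worst-case guarantees are polynomially weaker than those of randomized methods. For cyclic coordinate descent, the gap persists on an example where all orders are equivalent. We show that a different cyclic method nearly closes the gap, provided the order is shuffled once and then kept forever. Consider a composite convex problem in dimension $d$ with $m$ blocks and block smoothness constant $L$. Our method reaches accuracy $\epsilon$ in $d^{o(1)}\sqrt{L/\epsilon}$ expected cycles. Up to the factor $d^{o(1)}$, this matches accelerated randomized coordinate descent and is $\sqrt m$ times faster than full gradient methods. We obtain corresponding results for min-max problems, convex finite sums, and finite sums of monotone operators. For zero-respecting cyclic methods, we show that both the shuffle and some dimension-dependent overhead are necessary. The method computes proximal steps by recursive cross-fitting and rounds them so that the outer iterates do not depend on the order.

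## 1. Introduction

Block coordinate methods and incremental methods read a small part of the problem at each step. *Randomized* methods choose that part by independent sampling. *Reshuffled* methods draw a new permutation for each pass. *Cyclic* methods repeat one order. Cyclic access is the default in much statistical software, and it is the natural access pattern when data are read sequentially.

The theory favors randomization. Suppose that a convex function is $L$-smooth along each of its $m$ blocks. Accelerated randomized coordinate descent needs the equivalent of about $\sqrt{L/\epsilon}$ passes [7, 13, 20]. The full gradient may be only $mL$-Lipschitz, so accelerated gradient descent needs $\sqrt{mL/\epsilon}$ passes. Variance reduction gives the same gain of $\sqrt m$ for sums of $m$ terms [1, 2].

The early general bounds for cyclic methods were worse than those of full gradient methods [4]. Song and Diakonikolas [25] improved the dependence on $m$ with their method CODER, which also applies to monotone variational inequalities. An accelerated version appears in [14]. These bounds use a Lipschitz constant that can be of order $mL$, so they do not recover the gain from randomization. The variance reduced version of CODER still samples the terms of the sum independently.

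A better fixed order does not appear to help. Sun and Ye [26] showed that cyclic coordinate descent can be of order $m^2$ times slower than randomized coordinate descent, on a quadratic whose Hessian is invariant under all permutations. There is also an obstacle to any analysis of a random fixed order. After one pass, the iterate depends on the whole permutation, and the next block is no longer random given the iterate.

This leaves the following questions:

1. Can a method that repeats one order attain the complexity of randomized coordinate methods on general convex problems?
2. Can such a method attain the complexity of variance reduced methods on finite sums, including variational inequalities?
3. What must be assumed about the order, and what loss is unavoidable?

### 1.1 Our Contributions

As in [25], we consider the problem of finding $x^*$ such that

$$
\langle F(x),x-x^*\rangle+g(x)-g(x^*)\ge 0\qquad\text{for all }x\in\mathbb R^d, \tag{P}
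$$

where $F$ is monotone and Lipschitz, and $g$ is proper, closed and convex. The error of $\bar x$ against a test point $x$ is
$$\mathrm{Gap}(\bar x;x)=\langle F(x),\bar x-x\rangle+g(\bar x)-g(x).$$
For $F=\nabla f$, problem (P) is composite minimization:

$$
\min_x\ \Phi(x):=f(x)+g(x). \tag{P$_{\rm CO}$}
$$

We introduce *Cyclic Refinement Over a Single Shuffle* (CROSS). It makes one query per step and follows one order throughout. It converges for every order. For any fixed problem and a uniformly random order, its expected number of cycles is given by the last column below. The table omits the initial distance, additive constants and, for the earlier methods, logarithms. We write

$$
\Gamma=2^{O(\sqrt{\log (md)})}=(md)^{o(1)}.
$$

| Problem | Full gradient | Independent sampling | CROSS |
|---|---|---|---|
| (P$_{\rm CO}$), block constant $L$ | $\sqrt{mL/\epsilon}$ | $\sqrt{L/\epsilon}$ | $\Gamma\sqrt{L/\epsilon}$ |
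| Bilinear min-max, matrix $C=[C_1,\dots,C_m]$ | $\Vert C\Vert/\epsilon$ | $\max_j\Vert C_j\Vert/\epsilon$ | $\Gamma\max_j\Vert C_j\Vert/\epsilon$ |
| Average of $m$ convex $L$-smooth functions | $\sqrt{L/\epsilon}$ | $\sqrt{L/(m\epsilon)}$ | $\Gamma\sqrt{L/(m\epsilon)}$ |
| Average of $m$ monotone operators, mean-square constant $L$ | $L/\epsilon$ | $L/(\sqrt m\,\epsilon)$ | $\Gamma L/(\sqrt m\,\epsilon)$ |

The factor $\Gamma$ does not depend on the accuracy, the conditioning, or the number of times the order is reused. We also obtain the corresponding linear rates. Thus the first two questions have positive answers up to $\Gamma$ (Theorems 3.7 and 4.2). To our knowledge, no fixed-order method was previously known to come within a subpolynomial factor of these randomized bounds.

Theorem 5.1 addresses the third question for zero-respecting methods, a class that includes CROSS. If the problem may depend on the order, the factor $\sqrt m$ is lost. If the order is random, a factor $\Omega(\sqrt{\log d})$ is still lost in the linear rate.

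These are complexity results. Our bound on $\Gamma$ is too large to imply a speedup at practical sizes. CROSS also uses auxiliary random numbers, although they never affect which block is visited.

### 1.2 Related Work

For fixed orders, [9] identifies quadratics on which cyclic descent beats randomized descent, [22] studies reordering for linear systems, and [27] gives an adaptive cyclic method for (P). Reshuffling repairs the example of Sun and Ye [12] and remains an active subject [30, 31]. It supplies fresh randomness in every pass, which is unavailable here.

For finite sums, fixed-order variance reduced methods converge linearly [8, 16], but those bounds do not reach the accelerated randomized rate. The closest result is due to Shamir [24]. He analyzes SVRG with a single permutation for regularized least squares, when the condition number is below the number of terms up to logarithms. Lower bounds for randomized finite-sum methods appear in [10, 28]. For randomized primal-dual coordinate methods, see [5].

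Several of our tools are known:

- The outer loops are those of Monteiro and Svaiter [18, 19], used as in Catalyst [15].
- Rounding with a random shift in order to reuse random bits goes back to Saks and Zhou [23]. Jin, Karmarkar, Sidford and Wang [11] use perturbed high-accuracy solutions to reuse independent samples across optimization subproblems.
- Our inner updates are modeled on [7] and on proximal SVRG [29]. Measuring shuffling noise at the solution is an idea used in [17].
- Cross-fitting is a standard device in statistics [6].

The main new ingredient is a recursion that obtains a highly accurate proximal point of a general, nonquadratic problem from one permutation (Lemmas 3.4 and 3.5).

## 2. Notation and Preliminaries

All norms are Euclidean unless marked otherwise. A vector with $m\ge2$ blocks is written $x=(x^1,\dots,x^m)$. The map $U_j$ embeds block $j$, and $P_J$ sets to zero the blocks outside $J$. We write $\mathrm{prox}_g(z)=\arg\min_x\{g(x)+\frac12\|x-z\|^2\}$ and assume that this map is available for all positive multiples of $g$. We assume that (P) has a solution $x^*$ and that $x_0\in\mathrm{dom}\,g$.

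**Cyclic methods.** An *order* is a permutation $\pi$, with block $\pi(i)$ at *position* $i$. A cyclic method visits $\pi(1),\dots,\pi(m),\pi(1),\dots$. At a visit to block $j$, it evaluates $\nabla_jf$ at one point of its choice. A *cycle* is $m$ consecutive visits. A full gradient therefore costs one cycle, starting from any position, and leaves the method at that same position. When $\pi$ is random, it is uniform, and the problem is fixed before it is drawn.

**Standard assumptions.** A differentiable function $f$ is *block $L$-smooth* if
$$\|\nabla_jf(x+U_jh)-\nabla_jf(x)\|\le L\|h\|\qquad\text{for all }x,j,h.$$

**Assumption 1.** The function $f$ is convex and block $L$-smooth, and $g(x)=\sum_jg^j(x^j)$.

If $h$ is supported on $k$ blocks, then $x+h$ is the average of the $k$ points $x+kU_jh^j$. Convexity and block smoothness give

$$
f(x+h)\le f(x)+\langle\nabla f(x),h\rangle+\frac{kL}{2}\|h\|^2. \tag{2.1}
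$$

In particular, $\nabla f$ is $mL$-Lipschitz.

**Comparison of Lipschitz constants.** For least squares with unit-norm columns and scalar blocks, $L=1$ however strongly the columns are correlated. For $f(x)=\frac12(\sum_jx^j)^2$, we have $L=1$, while the full gradient has Lipschitz constant $m$. The constant $\hat L$ of [25] is at least $m/\sqrt3$ for this function, as testing its defining matrix on the all-ones vector shows.

**Parameters.** Throughout, let

$$
N=md,\qquad R=\big\lceil5\sqrt{\log_2N}\,\big\rceil,\qquad B=R^22^{R+5},\qquad \Lambda=2^{R+7}B .
$$

Both $B$ and $\Lambda$ are $2^{O(R)}$. The main case is $m\ge B$, where we also set

$$
T=\lfloor m2^{-R-2}\rfloor,\qquad \theta=2R^2/T .
$$

In this case,

$$
\theta\le\tfrac14,\qquad 1\le m\theta\le B,\qquad 8m\Lambda(1-\theta)^T\le2^{-R^2}. \tag{2.2}
$$

The first two claims follow from $\max\{8R^2,m2^{-R-3}\}\le T\le m$. For the last, use $(1-\theta)^T\le e^{-2R^2}$, $m\le2^{R^2/25}$, and $8\Lambda\le2^{3R+15}\le2^{1.2R^2}$, which holds because $R\ge5$.

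## 3. CROSS for Block Coordinate Problems

The general strategy is to solve a sequence of proximal problems. Call $(x,s)$ a *$\lambda$-step at $c$* if

$$
s\in F(x)+\partial g(x),\qquad \|s+\lambda(x-c)\|\le\lambda\|x-c\|. \tag{3.1}
$$

We will compute such a step for $\lambda=\Lambda L$ in $2^{O(R)}$ expected cycles. Its value will not depend on $\pi$. Every center $c$ will then be independent of $\pi$, so the same analysis will apply to every step.

We start with the outer loops [18, 19], including their short proofs.

**Lemma 3.1.** *Let $(x_k,s_k)$ be a $\lambda$-step at $c_k$ for each $k\ge1$.*

*(a) Let $F=\nabla f$, $A_0=0$ and $\hat x_0=x_0$. Define $\alpha_k>0$ and $A_k$ by $\lambda\alpha_k^2=A_k=A_{k-1}+\alpha_k$, and set*
$$c_k=\frac{A_{k-1}x_{k-1}+\alpha_k\hat x_{k-1}}{A_k},\qquad \hat x_k=\hat x_{k-1}-\alpha_ks_k.$$
*Then $\Phi(x_K)-\Phi(x^*)\le2\lambda\|x_0-x^*\|^2/K^2$.*

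*(b) Set $c_1=x_0$, $c_{k+1}=c_k-s_k/\lambda$, and $\bar x_K=\frac1K\sum_{k=1}^Kx_k$. Then, for all $x\in\mathrm{dom}\,g$,*
$$\mathrm{Gap}(\bar x_K;x)\le\frac1K\sum_{k=1}^K\langle s_k,x_k-x\rangle\le\frac{\lambda\|x_0-x\|^2}{2K}.$$

*Proof.* Squaring (3.1) gives $\langle s_k,x_k-c_k\rangle\le-\|s_k\|^2/(2\lambda)$. In case (a), convexity yields

$$
\begin{aligned}
A_k\Phi(x_k)-A_{k-1}\Phi(x_{k-1})-\alpha_k\Phi(x^*)
&\le A_k\langle s_k,x_k-c_k\rangle+\alpha_k\langle s_k,\hat x_{k-1}-x^*\rangle\\
&\le\tfrac12\|\hat x_{k-1}-x^*\|^2-\tfrac12\|\hat x_k-x^*\|^2 .
\end{aligned}
$$

Sum over $k$. Since $\sqrt{A_k}-\sqrt{A_{k-1}}\ge1/(2\sqrt\lambda)$, we have $A_K\ge K^2/(4\lambda)$, which proves (a).

In case (b), $\langle s_k,x_k-x\rangle\le\frac\lambda2(\|c_k-x\|^2-\|c_{k+1}-x\|^2)$, which telescopes. The first inequality in (b) follows from monotonicity of $F$ and convexity of $g$. ∎

### 3.1 A sweep over part of the cycle

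Let Assumption 1 hold, and fix $\lambda=\Lambda L$ and a center $c$. Let $p$ be the exact proximal point, defined by
$$0\in F(p)+\partial g(p)+\lambda(p-c),$$
and put $\rho=\|c-p\|$. Until Section 3.3, assume $m\ge B$. Define

$$
E^j(y)=\mathrm{prox}_{g^j/\lambda}\big(c^j-\nabla_jf(y)/\lambda\big).
$$

Evaluating $E^j$ takes one visit to block $j$. We call a vector with one entry per block a *table*. Its entries are indexed by blocks, not by positions. The target table is $w=E(p)$, which here equals $p$. The initial table is $v_0=c$.

> **Algorithm 1: Sweep$(v,i)$.**
>
> 1. Set $y_0=c$. Draw $\tau\in\{1,\dots,T\}$ independently of everything else, with $\Pr(\tau=t)\propto(1-\theta)^{T-t}$.
> 2. For $t=1,\dots,T$, let $j=\pi(i+t)$ and set
> $$\hat y_t=(1-\theta)y_{t-1}+\theta v,\qquad y_t=\hat y_t+m\theta\,U_j\big(E^j(\hat y_t)-v^j\big). \tag{3.2}$$
> 3. Return $\hat y_\tau$.

The next lemma allows $j$ to be uniform on a subset of the blocks. The resulting bias enters through a vector $\zeta_J$ that does not involve the current iterate. Put

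$$
D(y)=f(y)-f(p)-\langle\nabla f(p),y-p\rangle,
$$
$$
V(y)=\frac2\lambda D(y),\qquad W(\zeta)=\frac1LD(p+\zeta),\qquad S=\rho^2 .
$$

**Lemma 3.2.** *The following properties hold.*

*(i) $V\ge0$, $V(c)\le m\Lambda S$, and $\|v_0-w\|^2\le S$.*

*(ii) $W$ is nonnegative, convex and block $1$-smooth, and $W(0)=0$.*

*(iii) Fix $v$, $y_{t-1}$, and a set $J$ of at least $m/2$ blocks. Let*
$$\zeta_J=\frac{m}{|J|}P_J(w-v)-(w-v).$$
*If the block $j$ used in step $t$ is uniform on $J$, then*

$$
\mathbb E\big[V(y_t)+\theta m\|E^j(\hat y_t)-w^j\|^2\big]\le(1-\theta)V(y_{t-1})+\theta\,2^{-R-4}\big(W(\zeta_J)+\|w-v\|^2\big). \tag{3.3}
$$

*Proof.* Parts (i) and (ii) follow from Assumption 1 and (2.1). For (iii), write $\Delta=w-v$ and $\mathcal E=m\|E^j(\hat y_t)-w^j\|^2$. Firm nonexpansiveness of the proximal map gives
$$m\langle\nabla_jD(\hat y_t),E^j(\hat y_t)-w^j\rangle\le-\lambda\mathcal E.$$
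Block smoothness therefore yields

$$
D(y_t)\le D(\hat y_t)+m\theta\langle\nabla_jD(\hat y_t),\Delta^j\rangle-\theta\lambda\mathcal E+Lm\theta^2\big(\mathcal E+m\|\Delta^j\|^2\big).
$$

We have $\mathbb E[mU_j\Delta^j]=\Delta+\zeta_J$. By convexity, the first two terms on the right have expectation at most

$$
D\big(\hat y_t+\theta(\Delta+\zeta_J)\big)=D\big((1-\theta)y_{t-1}+\theta(p+\zeta_J)\big)\le(1-\theta)D(y_{t-1})+\theta LW(\zeta_J).
$$

Also, $\mathbb E[m\|\Delta^j\|^2]\le2\|\Delta\|^2$ and $Lm\theta\le LB\le\lambda/2$. Hence

$$
\mathbb E\Big[D(y_t)+\frac{\theta\lambda}2\mathcal E\Big]\le(1-\theta)D(y_{t-1})+\theta LW(\zeta_J)+2\theta LB\|\Delta\|^2.
$$

Multiply by $2/\lambda$ and use $B/\Lambda=2^{-R-7}$. ∎

### 3.2 Recursive cross-fitting

For an arbitrary table $v$, inequality (2.1) gives only $W(\zeta_J)=O(m\|w-v\|^2)$. We must remove the factor $m$, even though $v$ was itself computed using $\pi$. The following estimate is the starting point.

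**Lemma 3.3.** *Let $W$ satisfy Lemma 3.2(ii), and let $\delta$ be a fixed table. Let $\varphi$ be a uniformly random bijection from a set $I$ of positions onto a fixed set $J$ of blocks. If $\sigma\in[-1,1]^I$ and $\sum_i\sigma_i=0$, then*

$$
\mathbb E\,W\Big(\sum_{i\in I}\sigma_iU_{\varphi(i)}\delta^{\varphi(i)}\Big)\le\sum_{j\in J}\|\delta^j\|^2 .
$$

*Proof.* The left side is convex in $\sigma$, so it suffices to treat the extreme points of the set of admissible weights. An extreme point has at most one entry outside $\{-1,1\}$. Such an entry must be an integer, and so it is zero. We can therefore pair each $+1$ with a $-1$.

Swap the values of $\varphi$ within each pair, independently and with probability $1/2$. This preserves the law of $\varphi$. Given the original $\varphi$, the argument of $W$ becomes $\sum_k\xi_kh_k$. Here the $\xi_k$ are independent uniform signs, and the $h_k$ are supported on disjoint pairs of blocks.

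By (2.1) for two blocks, $\mathbb E\,W(x+\xi_kh_k)\le W(x)+\|h_k\|^2$ for every fixed $x$. Apply this to the signs one at a time, and use $\sum_k\|h_k\|^2\le\sum_{j\in J}\|\delta^j\|^2$. ∎

Say that a random table $a$ is *trained on* a fixed set $I$ of positions if it is a function of $\pi|_I$ and of auxiliary randomness independent of $\pi$. Its *held-out error* is

$$
\mathbb E\sum_{i\notin I}\|a^{\pi(i)}-w^{\pi(i)}\|^2 .
$$

This quantity says nothing about the entries on the training blocks. We obtain those entries from a second table.

Let $a$ and $b$ be trained on disjoint sets $I_a$ and $I_b$ of equal size. Define $v=\mathrm{Merge}(a,b)$ by

$$
v^{\pi(i)}=\omega_ia^{\pi(i)}+(1-\omega_i)b^{\pi(i)},\qquad
\omega_i=\begin{cases}0,&i\in I_a,\\ 1,&i\in I_b,\\ 1/2,&\text{otherwise.}\end{cases}
$$

All blocks outside $\pi(I_a\cup I_b)$ receive the same weights, so $v$ is trained on $I_a\cup I_b$.

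**Lemma 3.4.** *Suppose that $a$ and $b$ have held-out error at most $\varepsilon$. Then $\mathbb E\|w-v\|^2\le2\varepsilon$. Moreover, let $I'$ be a fixed set of at least $m/2$ positions, disjoint from $I_a\cup I_b$. Then $\mathbb E\,W(\zeta_{\pi(I')})\le4\varepsilon$.*

*Proof.* The first claim follows from convexity of the squared norm, since each table has weight zero on its own training positions.

For the second claim, write $\zeta_{\pi(I')}=\zeta_a+\zeta_b$, where

$$
\zeta_a=\sum_i\sigma_iU_{\pi(i)}(w-a)^{\pi(i)},\qquad \sigma_i=\frac{m}{2|I'|}\mathbf 1_{\{i\in I'\}}-\omega_i ,
$$

and $\zeta_b$ is defined in the same way from $b$ and $1-\omega_i$. The weights $\sigma_i$ lie in $[-1,1]$ and vanish on $I_a$. They sum to zero, because $|I_a|=|I_b|$ implies $\sum_i\omega_i=m/2$.

Condition on $\pi|_{I_a}$ and on the auxiliary randomness. Then $a$ is fixed, and $\pi$ is a uniform bijection from the other positions onto the other blocks. Apply Lemma 3.3 with $\delta=2(w-a)$ and take expectations. This gives $\mathbb E\,W(2\zeta_a)\le4\varepsilon$.

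Conditioning instead on $\pi|_{I_b}$ gives $\mathbb E\,W(2\zeta_b)\le4\varepsilon$. Finally, $W(\zeta_a+\zeta_b)\le\frac12W(2\zeta_a)+\frac12W(2\zeta_b)$. This last step needs no independence between $\zeta_a$ and $\zeta_b$. ∎

We now alternate merging and sweeping along a binary tree. Let $n_r=(2^r-1)T$, so that $n_r=2n_{r-1}+T$ and $2n_R\le m/2$.

> **Algorithm 2: Refine$(r,i)$.**
>
> 1. If $r=0$, return $v_0$.
> 2. Compute $a=\mathrm{Refine}(r-1,i)$, and then $b=\mathrm{Refine}(r-1,i+n_{r-1})$.
> 3. Compute $\hat y=\mathrm{Sweep}(\mathrm{Merge}(a,b),\,i+2n_{r-1})$.
> 4. Evaluate the table $E(\hat y)$ in one cycle and return it.

Two facts follow by induction on $r$.

First, the procedure is cyclic. It starts with position $i+1$ next and ends with position $i+n_r+1$ next.

Second, its output is trained on $\{i+1,\dots,i+n_r\}$. Although Step 4 visits every block, the table it computes depends only on $\hat y$. These intervals are the training sets used by Merge.

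**Lemma 3.5.** *Let $0\le r\le R$ and $0\le i\le m-n_r$. The output of $\mathrm{Refine}(r,i)$ has held-out error at most $2^{-rR}S$. Consequently, the table*
$$v_{\rm out}=\mathrm{Merge}\big(\mathrm{Refine}(R,0),\mathrm{Refine}(R,n_R)\big)$$
*satisfies $\mathbb E\|v_{\rm out}-w\|^2\le2N^{-25}S$.*

*Proof.* The case $r=0$ is Lemma 3.2(i). Let $r\ge1$, and suppose that both recursive calls have held-out error at most $\varepsilon=2^{-(r-1)R}S$.

Consider step $t$ of the sweep, and let $j_t$ be its block. Put
$$I_t=\{i+1,\dots,i+2n_{r-1}+t-1\}.$$
Condition on $\pi|_{I_t}$ and on the auxiliary randomness of the two recursive calls. This fixes $v$, $y_{t-1}$ and $\hat y_t$. It also fixes the set $J=\pi([m]\setminus I_t)$, which has at least $m/2$ elements, and $j_t$ is uniform on $J$.

Write $e_t=m\,\mathbb E\|E^{j_t}(\hat y_t)-w^{j_t}\|^2$. Apply (3.3) conditionally and take expectations. Lemma 3.4 with $I'=[m]\setminus I_t$ then gives

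$$
\mathbb EV(y_t)+\theta e_t\le(1-\theta)\,\mathbb EV(y_{t-1})+6\theta\,2^{-R-4}\varepsilon .
$$

Multiply by $(1-\theta)^{T-t}$ and sum over $t$. By (2.2), $\Pr(\tau=t)\le2\theta(1-\theta)^{T-t}$. Using (2.2) again, together with Lemma 3.2(i), we obtain

$$
\begin{aligned}
\sum_t\Pr(\tau=t)\,e_t&\le2(1-\theta)^TV(c)+\tfrac34\,2^{-R}\varepsilon\\
&\le\tfrac14\,2^{-R^2}S+\tfrac34\,2^{-rR}S\le2^{-rR}S .
\end{aligned}
$$

Under the conditioning above, the block at any held-out position has the same law as $j_t$. There are at most $m$ such positions. Hence $E(\hat y_t)$ has held-out error at most $e_t$. Averaging over the independent index $\tau$ completes the induction.

The last claim follows from Lemma 3.4 and $2^{-R^2}\le N^{-25}$. ∎

In particular, the candidate point $z_0=v_{\rm out}$ satisfies

$$
\mathbb E\|z_0-p\|\le N^{-11}\rho . \tag{3.4}
$$

### 3.3 Removing the dependence on the order

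The candidate $z_0$ is accurate, but it depends on $\pi$. We use it to compute a rounding of $p$ *exactly*. Apart from (3.4), this subsection uses only that $F$ is monotone and $m\lambda$-Lipschitz.

Define

$$
G(z)=\mathrm{prox}_{g/((m^2+1)\lambda)}\Big(\frac{c+m^2z-F(z)/\lambda}{m^2+1}\Big),\qquad \beta(z)=4m^2\|z-G(z)\| .
$$

Evaluating $G$ takes one cycle, and $G(p)=p$. By monotonicity, the map $z\mapsto m^2z-F(z)/\lambda$ is $\sqrt{m^4+m^2}$-Lipschitz. Thus $G$ is a contraction with factor at most $(1+m^{-2})^{-1/2}\le q:=1-1/(4m^2)$. It follows that

$$
\|z-p\|\le\beta(z)\le8m^2\|z-p\|. \tag{3.5}
$$

> **Algorithm 3: Step$(c)$.**
>
> 1. If $\beta(c)=0$, return $(c,0)$. Otherwise set $h=\beta(c)/(256m^4\sqrt d)$.
> 2. If $m\ge B$, let $z$ be the candidate $z_0$. If $m<B$, let $z=c$.
> 3. Draw a fresh uniform $u\in[0,1)$. Let $Q$ apply $t\mapsto h\lfloor t/h+u\rfloor$ to each scalar coordinate.
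> 4. While $Q$ is not constant on the box $\{z':\|z'-z\|_\infty\le\beta(z)\}$, replace $z$ by $G(z)$.
> 5. Set $\hat z=Q(z)$ and $x=G(\hat z)$. Return $x$ and
> $$s=F(x)-F(\hat z)-\lambda(x-c)-m^2\lambda(x-\hat z).$$

**Lemma 3.6.** *Fix $c$.*

*(a) For every order, Algorithm 3 stops almost surely. Its output depends only on the problem, $c$ and $u$. It satisfies $s\in F(x)+\partial g(x)$ and*
$$\|s+\lambda(x-c)\|\le\tfrac\lambda4\|x-c\|.$$

*(b) For a random order, its expected number of cycles is $2^{O(R)}$. If $m\ge B$, it uses at most $2^{R+1}+3+Z$ cycles, where $Z\ge0$ and $\mathbb EZ\le N^{-2}$.*

*Proof.* If $\beta(c)=0$, then $c=p$ and $0\in F(c)+\partial g(c)$, so all claims hold. Otherwise, (3.5) gives

$$
\frac{\rho}{256m^4\sqrt d}\le h\le\frac{\rho}{32m^2\sqrt d}.
$$

*Cost.* Let $z_0$ denote the point chosen in Step 2 in either case, and let $z_n=G^n(z_0)$. These points do not depend on $u$. In each coordinate, the tested interval contains a jump of $Q$ with probability at most $2\beta(z_n)/h$. Given $z_0$, the test at $z_n$ therefore fails with probability at most

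$$
\min\Big\{1,\frac{2d\beta(z_n)}h\Big\}\le\min\Big\{1,\ 2^{12}N^6q^n\frac{\|z_0-p\|}\rho\Big\}. \tag{3.6}
$$

This is summable in $n$, which proves almost sure termination for every order.

Let $Z$ be the number of failed tests. If $m\ge B$, then $N>2^{14}$, and (3.4) and (3.6) give
$$\mathbb EZ\le4m^2\cdot2^{12}N^6\cdot N^{-11}\le N^{-2}.$$
The recursion evaluates $2^{R+1}-2$ tables. Its sweeps, padded with dummy queries to return to position $1$, take one more cycle. Step 1, the successful test and Step 5 take four cycles in total. Each failed test takes one cycle.

If $m<B$, then (3.6) gives $\mathbb EZ=O(m^2\log N)=2^{O(R)}$. This proves (b).

*Output.* By (3.5), every tested box contains $p$. When the test succeeds, we therefore have $\hat z=Q(p)$. The grid size $h$ depends only on the problem and $c$. Hence the output depends only on the problem, $c$ and $u$.

The inclusion for $s$ is the optimality condition for $x=G(\hat z)$. Moreover,
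$$\|x-p\|\le\|\hat z-p\|\le h\sqrt d\le\frac{\rho}{32m^2}.$$
Thus $\|x-c\|\ge\rho/2$, and
$$\|s+\lambda(x-c)\|\le(m+m^2)\lambda\|x-\hat z\|\le\frac{\lambda\rho}8\le\frac\lambda4\|x-c\|.\qquad ∎$$

CROSS consists of an outer loop from Lemma 3.1, with each step computed by Algorithm 3. We can now prove the main result.

**Theorem 3.7.** *Let Assumption 1 hold, and run CROSS with the outer loop of Lemma 3.1(a). For every order, almost surely and for all $K\ge1$,*

$$
\Phi(x_K)-\Phi(x^*)\le\frac{2\Lambda L\|x_0-x^*\|^2}{K^2}.
$$

*If the order is drawn uniformly once, computing $x_K$ takes $2^{O(\sqrt{\log d})}K$ expected cycles. In particular, objective error at most $\epsilon$ is reached in*

$$
2^{O(\sqrt{\log d})}\Big(1+\sqrt{L\|x_0-x^*\|^2/\epsilon}\Big)
$$

*expected cycles. If $\Phi$ is $\mu$-strongly convex and $\epsilon\le1/2$, restarted CROSS finds $x$ with $\|x-x^*\|^2\le\epsilon\|x_0-x^*\|^2$ in*

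$$
2^{O(\sqrt{\log d})}\big(1+\sqrt{L/\mu}\big)\log(1/\epsilon)
$$

*expected cycles.*

*Proof.* The error bound follows from Lemmas 3.1(a) and 3.6(a).

Let $u_k$ be the shift drawn in the $k$th call. By Lemma 3.6(a) and induction, $c_k$ is almost surely a function of $u_1,\dots,u_{k-1}$ alone. Conditionally on these shifts, $c_k$ is fixed and $\pi$ is still uniform. Lemma 3.6(b) therefore bounds the expected cost of every call by $2^{O(R)}$. Sum over the calls, and note that $N\le d^2$.

Under strong convexity, $K=\lceil\sqrt{8\lambda/\mu}\rceil$ steps halve the squared distance to $x^*$. The restart points are also independent of $\pi$, so the same cost bound applies after each restart. ∎

The same argument covers two classes of min-max problems. Let
$$\Psi(x,y)=\phi(x,y)+g_1(x)-g_2(y),$$
where $\phi$ is smooth and convex-concave, and $g_1,g_2$ are proper, closed and convex.

**Corollary 3.8.** *Consider either of the following settings.*

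*(a) $\phi(x,y)=\langle Cx,y\rangle$, where $x$ has $m$ blocks, $g_1$ is block-separable, and a visit to block $j$ gives access to the column block $C_j$. Set $\lambda=\sqrt\Lambda\max_j\|C_j\|$.*

*(b) The variables $x$ and $y$ are split into $m$ blocks in total, and $g_1,g_2$ are block-separable. The function $\phi$ is block $L$-smooth, and the maps $\nabla_x\phi(x,\cdot)$ and $\nabla_y\phi(\cdot,y)$ are $L_{xy}$-Lipschitz. Set $\lambda=\Lambda L+2L_{xy}$.*

*With one shuffle and $2^{O(R)}K$ expected cycles, a cyclic method finds $(\bar x,\bar y)$ such that, almost surely, for all feasible $(x,y)$,*

$$
\Psi(\bar x,y)-\Psi(x,\bar y)\le\frac{\lambda\big(\|x-x_0\|^2+\|y-y_0\|^2\big)}{2K}.
$$

*Proof.* Take $F=(\nabla_x\phi,-\nabla_y\phi)$ and $g(x,y)=g_1(x)+g_2(y)$. By convexity and concavity, the left side is at most the average of inner products in Lemma 3.1(b). It therefore suffices to compute a $\lambda$-step at a center $(c,c')$, with a value independent of the order.

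(a) Apply Algorithm 3 to $g_1$ and
$$f(x)=\max_y\Big\{\langle Cx,y\rangle-g_2(y)-\frac\lambda2\|y-c'\|^2\Big\}.$$
The maximizer is $y(x)=\mathrm{prox}_{g_2/\lambda}(c'+Cx/\lambda)$, and $\nabla_jf(x)=C_j^\top y(x)$. Thus $f$ is convex and block $(\lambda/\Lambda)$-smooth. If the output is $(x,s)$, then the point $(x,y(x))$ and the vector $(s,\lambda(c'-y(x)))$ form a $\lambda$-step.

Within a sweep, $C\hat y_t$ and $Cy_t$ are maintained from $Cc$, $Cv$ and the visited columns. Every other product with $C$ takes one cycle. The number of cycles therefore grows by only a constant factor.

(b) Apply Algorithm 3 to $g$ and $f(x,y)=\phi(x,c')-\phi(c,y)$. This function is convex and block $(\lambda/\Lambda)$-smooth, and
$$\|F(x,y)-\nabla f(x,y)\|\le L_{xy}\|(x,y)-(c,c')\|.$$
Add this difference to the returned vector $s$, at the cost of one more cycle. Since $\lambda/4+L_{xy}\le\lambda$, the result is a $\lambda$-step for $F$. ∎

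**Remark 1.** If block $j$ has its own constant $L_j$, rescale it by $\sqrt{L_j}$. Theorem 3.7 then holds with $\sum_jL_j\|x_0^j-x^{*j}\|^2$ in place of $L\|x_0-x^*\|^2$. This is the weighted distance that appears in the bounds for uniform sampling [7].

**Remark 2.** The cost bound also holds with high probability. If $m\ge B$, apply Markov's inequality to the total number of failed tests. With probability at least $1-N^{-2}$, the $K$ steps in Theorem 3.7 take at most $(2^{R+1}+4)K$ cycles.

**Computational considerations.** The recursion stores $O(R)$ vectors. In a sweep, $y_t=v+(1-\theta)^t\tilde y_t$, where $\tilde y_t$ changes in one block per step. This is the representation used to implement accelerated coordinate methods [7, 13]. For losses of linear predictions, such as least squares and logistic regression, a cycle of CROSS therefore costs a constant multiple of a full proximal gradient step.

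## 4. Variance Reduced CROSS

We now let $F=\frac1m\sum_{j=1}^mF_j$, with $F_j:\mathbb R^d\to\mathbb R^d$. The order is a permutation of the terms, and a visit to term $j$ evaluates $F_j$ at one point. The function $g$ need not be separable.

**Assumption 2.** One of the following holds.

(a) Each $F_j$ is the gradient of a convex $L$-smooth function $f_j$. In this case, set $f=\frac1m\sum_jf_j$, $\lambda=\Lambda L/m$ and $M=L$.

(b) Each $F_j$ is monotone, and $\frac1m\sum_j\|F_j(x)-F_j(y)\|^2\le L^2\|x-y\|^2$ for all $x,y$. In this case, set $\lambda=4L\sqrt{\Lambda/m}$ and $M=16L^2/\lambda$.

Unlike the randomized methods of [1, 25], our method requires each term to be monotone.

In both cases, $\lambda=\Lambda M/m$, and $F$ is $L$-Lipschitz with $L\le m\lambda$. If $j$ is uniform on any set of at least $m/2$ terms, then

$$
\mathbb E\|F_j(y)-F_j(p)\|^2\le M\Big(\mathbb E\langle F_j(y)-F_j(p),y-p\rangle+\frac\lambda8\|y-p\|^2\Big). \tag{4.1}
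$$

In case (a), this follows from cocoercivity. In case (b), the left side is at most $2L^2\|y-p\|^2$, and the inner product is nonnegative.

A table now has $m$ entries in $\mathbb R^d$, and $\bar v$ denotes the mean of the entries of $v$. Set
$$E^j(y)=F_j(y),\qquad w=E(p),\qquad v_0=E(c).$$
With $\eta=\theta/\lambda$ and $g_c=g+\frac\lambda2\|\cdot-c\|^2$, replace (3.2) by

$$
\hat y_t=y_{t-1},\qquad y_t=\mathrm{prox}_{\eta g_c}\big(y_{t-1}-\eta\,[F_j(y_{t-1})-v^j+\bar v]\big). \tag{4.2}
$$

The candidate point is now $z_0=\mathrm{prox}_{g/\lambda}(c-\bar v_{\rm out}/\lambda)$. The rest of Algorithms 1–3 is unchanged.

**Lemma 4.1.** *Let Assumption 2 hold and $m\ge B$. Then properties (i)–(iii) of Lemma 3.2 hold for (4.2), with*

$$
V(y)=(1+\theta)^2mM\lambda\|y-p\|^2,\qquad W(\zeta)=\tfrac12\Big\|\sum_j\zeta^j\Big\|^2,\qquad S=mL^2\rho^2 .
$$

*Proof.* Property (ii) is immediate. For (i), Assumption 2 gives $\|v_0-w\|^2\le S$, and
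$$V(c)\le\max\{2\Lambda/m,\,32\}\,S\le m\Lambda S.$$

For (iii), write $\Delta=w-v$, $r=y_{t-1}-p$, $a_j=F_j(y_{t-1})-F_j(p)$, and $b_j=\Delta^j-\bar\Delta$. The map $\mathrm{prox}_{\eta g_c}$ is $(1+\theta)^{-1}$-Lipschitz and sends $p-\eta F(p)$ to $p$. Hence

$$
\begin{aligned}
(1+\theta)^2\|y_t-p\|^2&\le\|r-\eta(a_j+b_j)\|^2\\
&\le\|r\|^2-2\eta\langle a_j+b_j,r\rangle+2\eta^2\|a_j\|^2+2\eta^2\|b_j\|^2 .
\end{aligned}
$$

We have $\eta M=m\theta/\Lambda\le2^{-R-7}$. By (4.1),

$$
\mathbb E\big[-2\eta\langle a_j,r\rangle+2\eta^2\|a_j\|^2\big]\le-\frac\eta M\,\mathbb E\|a_j\|^2+\frac\theta4\|r\|^2 .
$$

Next, $\mathbb Eb_j=\frac1m\sum_k\zeta_J^k$, and $\mathbb E\|b_j\|^2\le2\|\Delta\|^2/m$ because $|J|\ge m/2$. Young's inequality gives

$$
\mathbb E\big[-2\eta\langle b_j,r\rangle+2\eta^2\|b_j\|^2\big]\le\frac\theta4\|r\|^2+\frac{8\eta^2}{\theta m^2}W(\zeta_J)+\frac{4\eta^2}m\|\Delta\|^2 .
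$$

Combining these bounds and using $m\theta\ge1$, we obtain

$$
(1+\theta)^2\,\mathbb E\|y_t-p\|^2+\frac\eta M\,\mathbb E\|a_j\|^2\le\Big(1+\frac\theta2\Big)\|r\|^2+\frac{8\eta^2}m\big(W(\zeta_J)+\|\Delta\|^2\big).
$$

Since $\theta\le1/4$, we have $1+\theta/2\le(1-\theta)(1+\theta)^2$. Multiplying by $mM\lambda$ and using $8\eta M\le2^{-R-4}$ gives (3.3). ∎

**Theorem 4.2.** *Draw the order of the terms uniformly once. Then $K$ steps of variance reduced CROSS take at most $\Gamma K$ expected cycles, where $\Gamma=2^{O(\sqrt{\log(md)})}$. The following bounds hold almost surely.*

*(a) Under Assumption 2(a), with the outer loop of Lemma 3.1(a),*
$$\Phi(x_K)-\Phi(x^*)\le\frac{2\Lambda L\|x_0-x^*\|^2}{mK^2}.$$

*(b) Under Assumption 2(b), with the outer loop of Lemma 3.1(b),*
$$\mathrm{Gap}(\bar x_K;x)\le\frac{2\sqrt\Lambda\,L\|x_0-x\|^2}{\sqrt m\,K}\qquad\text{for all }x\in\mathrm{dom}\,g.$$

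*Suppose also that $F+\partial g$ is $\mu$-strongly monotone and $\epsilon\le1/2$. Restarting then reduces the squared distance to $x^*$ by the factor $\epsilon$. The expected numbers of term evaluations in the two cases are, respectively, at most*

$$
\Gamma\big(m+\sqrt{mL/\mu}\big)\log(1/\epsilon)\qquad\text{and}\qquad\Gamma\big(m+\sqrt m\,L/\mu\big)\log(1/\epsilon).
$$

*Proof.* The proof of Lemma 3.5 uses the update only through properties (i)–(iii). For $m\ge B$, it therefore applies by Lemma 4.1. Since $p=\mathrm{prox}_{g/\lambda}(c-\bar w/\lambda)$,

$$
\mathbb E\|z_0-p\|^2\le\frac{\mathbb E\|v_{\rm out}-w\|^2}{m\lambda^2}\le2N^{-25}\frac{L^2}{\lambda^2}\rho^2\le N^{-22}\rho^2 .
$$

This gives (3.4), so Lemma 3.6 holds. As in Theorem 3.7, every center is independent of the order, which proves the cost bound. Lemma 3.1 gives (a) and (b).

For the linear rates, restart after $\lceil\sqrt{8\lambda/\mu}\rceil$ steps in case (a). In case (b), strong monotonicity gives $\langle s_k,x_k-x^*\rangle\ge\mu\|x_k-x^*\|^2$. By Lemma 3.1(b) and Jensen's inequality, restarting from the average after $\lceil\lambda/\mu\rceil$ steps halves the squared distance. ∎

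**Remark 3.** The tables need not be stored. An entry of a merged table can be recomputed from two stored points when its term is visited. Its mean can be computed in one extra cycle. With up to three evaluations per visit, the method then keeps only $O(R)$ vectors of $\mathbb R^d$.

## 5. Lower Bounds

We return to the block coordinate setting, with $g=0$. A method is *zero-respecting* if it starts at $0$ and its queries and output are supported on scalar coordinates that were nonzero in earlier answers. The method may be randomized. CROSS is zero-respecting, because its rounding map fixes zero.

Our instance is Nesterov's chain [21], with alternate levels assigned to the two halves of the cycle. A similar alternation is used for distributed optimization in [3].

**Theorem 5.1.** *Let $m$ be even, $L\ge2\mu>0$, and $K\ge1$. The functions below are $\mu$-strongly convex, block $L$-smooth quadratics.*

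*(a) For each order, there is a function in dimension $4Km$ on which every zero-respecting cyclic method, after $K$ cycles in that order, has*
$$\|x-x^*\|^2\ge\tfrac12\exp\big(-16K\sqrt{\mu/(mL)}\big)\|x^*\|^2 .$$

*(b) There is one function, in dimension at most $4Km2^m$, on which the same bound holds for every order, with an additional factor $2^{-m}$ on the right.*

*Proof.* (a) Let $H$ be the set of blocks in the first half of the cycle. Put $H_k=H$ for odd $k$, and let $H_k$ be its complement for even $k$. Each block has $n=4K$ coordinates, which we call levels. Define the orthonormal linear forms

$$
\ell_k(x)=\sqrt{2/m}\sum_{j\in H_k}x^j_k,\qquad 1\le k\le n,
$$

and set $\ell_0=1$. Let $\nu=m(L-\mu)/8$, and let $\gamma\in(0,1)$ solve $\nu(1-\gamma)^2=\mu\gamma$. Consider

$$
f_H(x)=\frac\mu2\|x\|^2+\frac\nu2\Big(\sum_{k=1}^n\big(\ell_k(x)-\ell_{k-1}(x)\big)^2+(1-\gamma)\ell_n(x)^2\Big).
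$$

Its block smoothness constant is at most $\mu+4\nu\cdot2/m=L$. Substitution in the optimality conditions shows that $x^*=\sum_k\gamma^k\nabla\ell_k$. Also,
$$\ln(1/\gamma)\le\gamma^{-1/2}-\gamma^{1/2}=\sqrt{\mu/\nu}\le4\sqrt{\mu/(mL)}.$$

We claim that all answers through the $i$th half-cycle are supported on levels at most $i$. At a point supported on those levels, the gradient is supported on levels at most $i+1$. At level $i+1$, it is supported on blocks in $H_{i+1}$. The $i$th half-cycle visits only $H_i$, which is disjoint from $H_{i+1}$. The claim follows by induction on the queries.

After $K$ cycles, therefore,

$$
\|x-x^*\|^2\ge\sum_{k=2K+1}^{4K}\gamma^{2k}\ge\tfrac12\gamma^{4K}\|x^*\|^2 ,
$$

which proves (a).

(b) Take the sum of the functions $f_H$ over all subsets $H$ of size $m/2$, each on its own variables. Block $j$ consists of the $j$th blocks of all copies. The constants $L$ and $\mu$ are unchanged. There are at most $2^m$ copies, and their minimizers have equal norm. For any order, the argument in (a) applies to one of them. ∎

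Part (a) shows that an adversarial order forces $\Omega(\sqrt{mL/\mu}\log(1/\epsilon))$ cycles. Thus the shuffle cannot be omitted from Theorem 3.7.

In part (b), take $m\ge12$, $L=2\mu$, $K=\lfloor m^{3/2}/32\rfloor$ and $\epsilon=8^{-m}$. After $K$ cycles, the relative squared error still exceeds $\epsilon$, and $\log d=\Theta(m)$. Every order then needs
$$\Omega\big(\sqrt{\log d}\,\sqrt{L/\mu}\,\log(1/\epsilon)\big)$$
cycles. For zero-respecting methods, the overhead in the linear rate of Theorem 3.7 therefore cannot be replaced by a constant.

## 6. Conclusion

One random order, repeated forever, gives the complexity of independent sampling up to a subpolynomial factor. This holds for composite convex minimization, bilinear min-max problems, convex finite sums, and finite sums of monotone operators.

Several questions remain. In the linear rate for zero-respecting block methods, the best possible overhead lies between $\sqrt{\log d}$ and $2^{O(\sqrt{\log d})}$, and we do not know whether it is polylogarithmic. We also do not know whether a simple single-loop method can achieve a comparable bound. Finally, our coordinate sweep uses a convex potential. Extending it to arbitrary monotone operators accessed by blocks would require a different argument.
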